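\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eHK}{e_{\mathrm{HK}}}
\newcommand{\Syz}{\mathrm{Syz}}
\newcommand{\Kos}{\mathrm{Kos}}
\newcommand{\Fr}{\mathrm{Fr}}
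\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}

\title{Limit Hilbert--Kunz multiplicities of flag bundles over curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A semistable vector bundle on a curve over a number field may fail to have strongly semistable reduction at infinitely many primes. We show that this failure disappears in the limit on all associated flag bundles. For every complex of coherent sheaves on a flag bundle over a curve, the normalized cohomology of the Frobenius pullback converges as the characteristic tends to infinity. It follows that the limit Hilbert--Kunz multiplicity exists for every primary ideal in a graded ring whose projective spectrum is a generically finite image of such a flag bundle. There is no restriction on the dimension, the genus or the structure group. The proof passes to a ramified covering of the curve, on which the bundle splits up to a defect of arbitrarily small relative degree. We apply the result to Chow hypersurfaces and dual varieties of curves, and to Brenner's syzygy bundle on the Fermat quintic.
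\end{abstract}
\maketitle

\section{Introduction}

The reduction of a semistable vector bundle to positive characteristic can be destabilized by Frobenius. At a fixed prime, this is the main difficulty in the $p$-adic analogue of the theorem of Narasimhan and Seshadri \cite{DW,Fa}; see \cite{XZ} for recent work. For varying primes it is the subject of a problem of Miyaoka \cite[Problem 5.4]{Mi}; see also \cite{SB,La}. Brenner \cite{Br1} found a semistable syzygy bundle on a Fermat curve whose reduction is not strongly semistable for infinitely many primes. Hahn and Werner \cite{HW} study such bundles by passing to a ramified covering of the curve and then choosing a new model.

The basic numerical measure of this phenomenon is the Hilbert--Kunz multiplicity \cite{Mo}. For the cone over a curve, it is computed by the Harder--Narasimhan filtration of the Frobenius pullbacks of a syzygy bundle \cite{Br2,Tr1}. If a ring and an ideal are given in characteristic zero, then the Hilbert--Kunz multiplicities of their reductions depend on the prime in an irregular way. Whether they converge as $p\to\infty$ is a well-known open question \cite{BLM}. Convergence is known for cones over curves \cite{Tr1} and their Segre products \cite{Tr2}, for diagonal hypersurfaces \cite{GM}, and for simple singularities \cite{CR}. The corresponding question for the $F$-signature is discussed in \cite{LP}.

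We answer the question for a class of rings of arbitrary dimension, and for all primary ideals in these rings. By a \emph{flag bundle over a curve} we mean the bundle with fiber $G/P$ associated to a principal $G$-bundle on a smooth projective curve. Here $G$ is a simply connected semisimple group and $P$ is a parabolic subgroup. After a finite covering of the curve, every smooth projective family of rational homogeneous spaces has this form.

\begin{theorem}\label{thm:hk}
Let $R$ be a standard graded domain over $\Qbar$. Assume that there is a surjective, generically finite morphism $X\to\Proj R$ from a flag bundle over a curve. Let $I\subset R$ be an ideal with radical $R_+$, not necessarily homogeneous. Then the Hilbert--Kunz multiplicities $\eHK(I_\fp,R_\fp)$ of the reductions converge as the residue characteristic of $\fp$ tends to infinity.
\end{theorem}

We deduce this from Theorem~\ref{thm:coh}, which gives the convergence of all normalized cohomology groups of the Frobenius pullback of an arbitrary complex on $X$. The complex need not be compatible with the structure group, and no semistability is assumed.

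Our method is an approximate version of the passage to a covering and a new model. We show in Proposition~\ref{prop:split} that on a suitable covering a principal bundle reduces to a maximal torus, away from a divisor whose degree is arbitrarily small compared with the degree of the covering. The same covering serves all large primes. The error caused by the divisor is bounded uniformly in $p$, although the ranks and the weights of the representations involved grow with $p$. For split bundles, we use the theorem of Bezrukavnikov and Mirkovi\'c \cite{BM} on the independence of $p$ in modular representation theory to reduce the problem to the curve.

For vector bundles, Proposition~\ref{prop:split} is a form of the absolute Siegel lemma over function fields \cite{RT}. The related successive minima on flag bundles are computed in \cite{FLQ}. The polynomial dependence on $p$ used in Proposition~\ref{prop:torus} goes back to \cite{BMR,ABM}. The reduction to a single Frobenius pullback in Lemma~\ref{lem:first} is the uniform convergence argument of \cite{Tu,Sm}.

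Our results are asymptotic in $p$, and they fall short of the general questions above. We do not decide Miyaoka's problem or the existence of potentially strongly semistable reduction at a given prime. Nor do we prove that the limit Hilbert--Kunz multiplicity exists for all rings.

\subsection{Structure of this paper}
Section~\ref{sec:pre} collects the facts on curves and flag varieties that we need. In Section~\ref{sec:split} we construct approximate splittings of principal bundles. Section~\ref{sec:coh} contains the convergence theorem for cohomology, from which we derive Theorem~\ref{thm:hk} in Section~\ref{sec:hk}. In Section~\ref{sec:ex} we turn to syzygy bundles and to the Fermat quintic.

\section{Preliminaries}\label{sec:pre}

\subsection{Reduction modulo primes}
In characteristic zero we work over $\Qbar$. The letter $\fp$ denotes a finite place of $\Qbar$, and $p$ is its residue characteristic. Any finite collection of varieties, coherent sheaves and morphisms is defined over a ring of $S$-integers in a number field. Hence it has a reduction over $\overline{\mathbb{F}}_p$ for all $\fp$ with $p$ large. We indicate the reduction by a subscript $\fp$, which we omit on sheaves. For large $p$, reduction commutes with the direct images of the given sheaves and preserves exactness and semistability.

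Limits are taken along sequences of places with $p\to\infty$, and implied constants are independent of $\fp$. We write $F$ for the absolute Frobenius morphism and $h^i$ for the dimension of the $i$-th hypercohomology group.

\subsection{Complexes on curves}
Let $Y$ be a connected smooth projective curve. The following lemma is essentially contained in \cite{Tr1}.

\begin{lemma}\label{lem:curve}
Let $D$ be a bounded complex of coherent sheaves on $Y$. There are continuous functions $\varphi^i_D\colon\R\to\R$ such that
\[
h^i(Y_\fp,F^*D\otimes N)=p\,\varphi^i_D\Bigl(\frac{\deg N}{p}\Bigr)+O(1)
\]
uniformly for all line bundles $N$ on $Y_\fp$.
\end{lemma}

\begin{proof}
The complex $D$ is isomorphic in the derived category to the sum of its shifted cohomology sheaves. A torsion sheaf of length $l$ contributes $pl$ to $h^0$. So let $D=V$ be a vector bundle, with Harder--Narasimhan quotients $V_j$ of rank $r_j$ and slope $\mu_j$. Put
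\[
\varphi^0_V(a)=\sum_j r_j\max(\mu_j+a,0),\qquad \varphi^1_V(a)=\sum_j r_j\max(-\mu_j-a,0).
\]
The $V_j$ remain semistable for large $p$. By \cite{SB,Su}, the largest and the smallest slope of $F^*V_j$ differ by a constant depending only on $r_j$ and the genus. Hence all slopes of $F^*V_j$ are $p\mu_j+O(1)$.

Let $V_+\subset V$ be the step of the filtration made up of the $V_j$ with $p\mu_j+\deg N\geq0$. The slopes of $F^*V_+\otimes N$ are bounded below, and those of $F^*(V/V_+)\otimes N$ are bounded above. So $h^1$ of the first bundle and $h^0$ of the second are $O(1)$. The claim follows from Riemann--Roch.
\end{proof}

The next lemma holds over any algebraically closed field.

\begin{lemma}\label{lem:lattice}
Let $V^\bullet$ and $W^\bullet$ be bounded complexes of vector bundles on a smooth projective curve whose generic fibers are identified as complexes. Let $r$ be the sum of the ranks of the $V^a$. If $\Delta$ is an effective divisor with $W^a(-\Delta)\subset V^a\subset W^a(\Delta)$ for all $a$, then
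\[
|h^i(V^\bullet)-h^i(W^\bullet)|\leq 3r\deg\Delta.
\]
\end{lemma}

\begin{proof}
Both complexes contain $W^\bullet(-\Delta)$. The quotients are complexes of torsion sheaves, of total length at most $2r\deg\Delta$ and $r\deg\Delta$ respectively.
\end{proof}

\subsection{Flag bundles}
Let $G$ be a simply connected semisimple group, and let $T\subset B\subset P$ be a maximal torus, a Borel subgroup and a parabolic subgroup. Put $\cB=G/B$ and $e=\dim G/P$. We write $\Lambda$ for the weight lattice, $\rho$ for the sum of the fundamental weights, and $\Lambda_P\subset\Lambda$ for the character group of $P$.

Each $\lambda\in\Lambda$ defines a line bundle $L_\lambda$ on $\cB$, which descends to $G/P$ if $\lambda\in\Lambda_P$. We choose signs so that $V_\lambda=H^0(\cB,L_\lambda)$ is nonzero exactly for dominant $\lambda$. In this case $|\lambda|$ denotes the sum of the coefficients of $\lambda$ in the basis of fundamental weights. The following facts hold in every characteristic \cite{Ja,RR}.
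\begin{itemize}
\item The projection $\varpi\colon\cB\to G/P$ satisfies $R\varpi_*\Oh=\Oh$.
\item For dominant $\lambda$, the bundle $L_\lambda$ has no higher cohomology, and the character of $V_\lambda$ is given by Weyl's formula. In particular $\dim V_\lambda=O((1+|\lambda|)^e)$ for $\lambda\in\Lambda_P$.
\item For dominant $\lambda$ and $\mu$, the multiplication $V_\lambda\otimes V_\mu\to V_{\lambda+\mu}$ is surjective.
\end{itemize}

A principal $G$-bundle $\cP$ on $Y$ defines the flag bundle $f\colon X=\cP/P\to Y$, of dimension $e+1$. Every line bundle on $X$ has the form $L_\lambda\otimes f^*N$ with $\lambda\in\Lambda_P$. For dominant $\lambda$ we have $Rf_*L_\lambda=V_\lambda(\cP)$, the vector bundle associated to $V_\lambda$.

\begin{remark}\label{rem:family}
A smooth projective family of rational homogeneous spaces over $Y$ is \'etale locally trivial, and the identity component of the automorphism group of the fiber is an adjoint group \cite{De}. After an \'etale covering we may take this group as the structure group. The obstruction to lifting to its simply connected cover $G$ lies in $H^2(Y,Z(G))$, and it dies on any covering whose degree is divisible by $|Z(G)|$. So the family becomes a flag bundle over a finite covering of $Y$.
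\end{remark}

\begin{definition}
A point $x\in\Lambda_P\otimes\R$ is \emph{generic} if $\langle x,\alpha^\vee\rangle\notin\Z$ for every coroot $\alpha^\vee$ that does not vanish identically on $\Lambda_P$. A sequence of line bundles $M_\fp=L_{\lambda_\fp}\otimes f^*N_\fp$ on $X_\fp$ has \emph{slope} $(x,t)$ if $\lambda_\fp/p\to x$ and $\deg N_\fp/p\to t$.
\end{definition}

\subsection{Frobenius direct images on flag varieties}
An \emph{alcove} is a connected component of the complement of the hyperplanes $\langle x,\alpha^\vee\rangle\in\Z$ in $\Lambda\otimes\R$. Let $\Fr\colon\cB_\fp\to\cB_\fp^{(1)}$ be the relative Frobenius morphism. The torus acts on the target through $T\to T^{(1)}$.

\begin{theorem}[\cite{BMR,BM}]\label{thm:BM}
For every alcove $A$ there are $T$-equivariant vector bundles $\cE_1,\dots,\cE_m$ on $\cB$ over $\Qbar$, whose classes form a basis of $K_0(\cB)\otimes\Q$, with the following property. For all large $p$ and all $\lambda\in\Lambda$ with $\lambda+\rho\in pA$, there are $T$-modules $W_w(\lambda)$ and a $T$-equivariant isomorphism
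\begin{equation}\label{eq:BM}
\Fr_*L_\lambda\;\cong\;\bigoplus_{w=1}^m W_w(\lambda)\otimes\cE_w^{(1)}
\end{equation}
on $\cB_\fp^{(1)}$.
\end{theorem}

This is the restriction to the zero section of the description of splitting bundles in these papers. By \cite[\S\S2.2, 3.2, 5.1]{BMR}, the Azumaya algebra of twisted differential operators splits on the formal neighbourhood of the zero section. The splitting bundle is a tilting generator, and it restricts to $\Fr_*L_\lambda$. By \cite[\S\S1.5--1.8, 5.1]{BM}, its indecomposable summands are the reductions of those of a tilting bundle in characteristic zero that depends only on $A$. The multiplicity spaces $W_w(\lambda)$ are the simple modules of the restricted enveloping algebra with central character $\lambda$. For the equivariance see \cite[\S5.2]{BM}.

\section{Approximate splitting of principal bundles}\label{sec:split}

A principal bundle on $Y$ need not reduce to $T$ on any finite covering. We show that it does so up to a defect of arbitrarily small relative degree.

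\begin{proposition}\label{prop:split}
There is a constant $c_G$, depending only on $G$, with the following property. Let $\cP$ be a principal $G$-bundle on $Y$, and let $\varepsilon>0$. Then there exist
\begin{itemize}
\item a finite covering $\pi\colon Y'\to Y$ by a smooth connected curve, of degree $n$, say,
\item an effective divisor $\Delta$ on $Y'$ with $\deg\Delta\leq\varepsilon n$,
\item a principal $T$-bundle $\cT$ on $Y'$ and an isomorphism $\pi^*\cP\cong\cT\times^TG$ over $Y'\setminus\Delta$,
\end{itemize}
such that for all dominant weights $\lambda$ we have
\begin{equation}\label{eq:sandwich}
V_\lambda(\cT)(-c_G|\lambda|\Delta)\subset V_\lambda(\pi^*\cP)\subset V_\lambda(\cT)(c_G|\lambda|\Delta).
\end{equation}
These inclusions also hold on $Y'_\fp$ as soon as $p$ exceeds a bound that is independent of $\lambda$.
\end{proposition}

\begin{proof}
We may assume that $G$ is nontrivial. Let $g\colon Z=\cP/B\to Y$ be the full flag bundle, let $L=L_\rho$, and let $\Phi$ be the class of a fiber. The pairs of Borel subgroups that are not opposite form a reduced $G$-invariant divisor in $\cB\times\cB$ of class $L_\rho\boxtimes L_\rho$. It induces a divisor $\partial\subset Z\times_YZ$ of class $L\boxtimes L$. For an integral curve $\Gamma\subset Z$ dominating $Y$, we put $h(\Gamma)=(L\cdot\Gamma)/(\Phi\cdot\Gamma)$. We look for two such curves that are generically opposite and whose heights $h$ have a small sum.

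(1) Since $L$ is relatively ample, the number
\[
b=\sup\{s\in\R\mid L-s\Phi\text{ is nef}\}
\]
is finite, and $L-s\Phi$ is ample for $s<b$. The class $L-(b+\varepsilon/2)\Phi$ is negative on some integral curve $\Gamma_1$. This curve does not lie in a fiber, so $h(\Gamma_1)<b+\varepsilon/2$.

(2) We claim that $L+s\Phi$ is not pseudoeffective for $s<b$. Suppose that it is, and choose rational numbers $s<s_1<s_2<b$. Then $L+s_1\Phi$ is a convex combination of a pseudoeffective class and an ample class, so it is big. Hence, for large and divisible $k$, the bundle $g_*L^k=V_{k\rho}(\cP)$ has a section after a twist of degree $ks_1$. This gives
\[
\mu_{\max}(V_{k\rho}(\cP))\geq-ks_1.
\]
On the other hand, $L-s_2\Phi$ is ample. So $V_{k\rho}(\cP)$ is globally generated after a twist of degree $-ks_2$, which gives $\mu_{\min}(V_{k\rho}(\cP))\geq ks_2$. In characteristic zero the representation $V_{k\rho}$ is self-dual. Therefore $\mu_{\max}(V_{k\rho}(\cP))\leq-ks_2$, a contradiction.

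(3) By (2) and \cite[Theorem 0.2]{BDPP}, the class $L+(b-\varepsilon/2)\Phi$ is negative on the members of a family of integral curves covering $Z$. The points of $Z$ that are opposite to all points of $\Gamma_1$ in the same fiber form a dense open subset. Let $\Gamma_2$ be a member of the family meeting this subset. It does not lie in a fiber, and $h(\Gamma_2)<-b+\varepsilon/2$.

Let $Y'$ be the normalization of a component of $\Gamma_1\times_Y\Gamma_2$ dominating $Y$. We obtain two sections $\sigma_1,\sigma_2$ of $\pi^*\cP/B$ that are generically opposite. The effective divisor $\Delta=(\sigma_1,\sigma_2)^*\partial$ has degree
\[
\deg\Delta=n\bigl(h(\Gamma_1)+h(\Gamma_2)\bigr)<\varepsilon n.
\]

(4) Let $U$ be the unipotent radical of $B$. The section $\sigma_1$ defines a $B$-bundle $\cP_B\subset\pi^*\cP$, and we put $\cT=\cP_B/U$. Over $Y'\setminus\Delta$, the section $\sigma_2$ reduces $\cP_B$ to $T$, and this reduction maps isomorphically to $\cT$. This gives the required isomorphism.

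To bound its poles, we trivialize $\cP_B$, and with it $\cT$, on the members of a finite open cover of $Y'$. On such an open set $\sigma_2$ is a morphism to $\cB$. Let $\partial_0\subset\cB$ be the reduced complement of the open $U$-orbit, so that $\sigma_2^*\partial_0=\Delta$. We identify the open orbit with $U$. Then $\sigma_2$ restricts to a morphism $u$ from the complement of $\Delta$ to $U$, and in these trivializations the isomorphism is given by $u$.

Consider the matrix coefficients of an element of $U$ and of its inverse in the fundamental representations. They are finitely many regular functions on $\cB\setminus\partial_0$. Choose $c_G$ such that all of them are sections of $\Oh(c_G\partial_0)$. Then \eqref{eq:sandwich} holds for the fundamental weights. This is a finite set of conditions, so it also holds for all large $p$. In every characteristic, $V_\lambda$ is an equivariant quotient of a tensor product of $|\lambda|$ of the modules attached to the fundamental weights. Hence \eqref{eq:sandwich} holds for all dominant $\lambda$.
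\end{proof}

\section{Frobenius pullbacks on flag bundles}\label{sec:coh}

We can now state our result on cohomology.

\begin{theorem}\label{thm:coh}
Let $f\colon X\to Y$ be a flag bundle over a curve, and let $C$ be a bounded complex of coherent sheaves on $X$. Let $i\in\Z$ and $t\in\R$, and let $x\in\Lambda_P\otimes\R$ be generic. Then the limit
\[
\Psi^i_C(x,t)=\lim_\fp\ \frac{h^i(X_\fp,F^*C\otimes M_\fp)}{p^{e+1}}
\]
exists for every sequence of line bundles $M_\fp$ of slope $(x,t)$.
\end{theorem}

Interleaving two sequences shows that the limit depends neither on the places nor on the line bundles.

\subsection{Split bundles}

\begin{proposition}\label{prop:torus}
Theorem~\ref{thm:coh} holds if $\cP=\cT\times^TG$ for a principal $T$-bundle $\cT$.
\end{proposition}

\begin{proof}
Let $A$ be the alcove containing $x+s\rho$ for small $s>0$. Since $x$ is generic, it has a bounded open neighbourhood $\Omega\subset\Lambda_P\otimes\R$ such that $\lambda+\rho\in pA$ for all large $p$ and all $\lambda\in\Lambda_P\cap p\Omega$. Let $\cE_1,\dots,\cE_m$ be the bundles attached to $A$ in Theorem~\ref{thm:BM}. For a weight $\eta$, let $\cT_\eta$ be the associated line bundle on $Y$. Its degree $\nu(\eta)$ is a linear function of $\eta$.

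(1) We first reduce to the curve. Put $Z=\cT\times^T\cB$, with projections $\varpi\colon Z\to X$ and $g\colon Z\to Y$. Each $\cE_w$ induces a vector bundle $\cE_w(\cT)$ on $Z$. In characteristic zero we define
\[
C_w=Rg_*\bigl(\varpi^*C\otimes\cE_w(\cT)\bigr).
\]
The absolute Frobenius of $Z_\fp$ is the relative Frobenius over $Y_\fp$, followed by the projection from $Z_\fp\times_{Y_\fp,F}Y_\fp=\cT\times^T\cB_\fp^{(1)}$ to $Z_\fp$. We twist \eqref{eq:BM} by $\cT$ and use $R\varpi_*\Oh=\Oh$, the projection formula and flat base change. For $\lambda\in\Lambda_P\cap p\Omega$ this gives
\[
Rf_*(F^*C\otimes L_\lambda)\cong\bigoplus_w\bigoplus_\eta W_w(\lambda)_\eta\otimes\cT_\eta\otimes F^*C_w,
\]
where $W_w(\lambda)_\eta$ is the weight space of weight $\eta$. If $R\varpi_*\cE_w=0$ on $G/P$, then $C_w=0$. We call the remaining indices $w$ \emph{relevant}.

(2) For relevant $w$, we claim that
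\begin{equation}\label{eq:size}
\dim W_w(\lambda)=O(p^e),\qquad\text{and all weights of }W_w(\lambda)\text{ are }O(p),
\end{equation}
uniformly for $\lambda\in\Lambda_P\cap p\Omega$. Choose $\mu\in\Lambda_P$ so ample that $\mu+\Omega$ consists of dominant points and $H^*(\cB,\cE_w\otimes L_\mu)\neq0$. We tensor \eqref{eq:BM} with $L_\mu^{(1)}$ and take cohomology. This shows that $W_w(\lambda)\otimes H^*(\cB_\fp,\cE_w\otimes L_\mu)^{(1)}$ is a direct summand of the $T$-module $V_{\lambda+p\mu}$, and \eqref{eq:size} follows.

(3) Next we determine the distribution of the weights. For a virtual $T$-module $W$, put
\[
\mathrm{ch}_W(s)=\sum_\eta\dim W_\eta\,\exp(s\nu(\eta))\in\Q[[s]].
\]
Choose weights $\mu_1,\dots,\mu_m$ such that the $L_{\mu_v}$ form a basis of $K_0(\cB)\otimes\Q$. Let $a_{vw}(s)$ be the series of the equivariant Euler characteristic $\chi(\cB,L_{\mu_v}\otimes\cE_w)$. It does not change under reduction. The matrix $(a_{vw}(0))$ is invertible, because the Euler pairing on $K_0(\cB)\otimes\Q$ is perfect. From \eqref{eq:BM} we get
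\[
\mathrm{ch}_{\chi(\cB,L_{\lambda+p\mu_v})}(s)=\sum_w a_{vw}(ps)\,\mathrm{ch}_{W_w(\lambda)}(s)\qquad(v=1,\dots,m).
\]
By Weyl's character formula, each Taylor coefficient of the left side is a polynomial in $\lambda+p\mu_v$. Inverting the matrix $(a_{vw}(ps))$, we find polynomials $Q_{w,k}$ on $\R\times(\Lambda_P\otimes\R)$, independent of $\fp$, such that
\[
\sum_\eta\dim W_w(\lambda)_\eta\,\nu(\eta)^k=Q_{w,k}(p,\lambda)\qquad(k\geq0).
\]

Let $w$ be relevant. By \eqref{eq:size} we have $Q_{w,k}(p,\lambda)=O(p^{e+k})$ for all $\lambda\in\Lambda_P\cap p\Omega$. Every point of the open set $\Omega$ is a limit of such points $\lambda/p$. Hence $Q_{w,k}$ has degree at most $e+k$, and $p^{-e-k}Q_{w,k}(p,\lambda_\fp)$ converges. These numbers are the moments of the positive measures
\[
m_{w,\fp}=p^{-e}\sum_\eta\dim W_w(\lambda_\fp)_\eta\;\delta_{\nu(\eta)/p}
\]
on $\R$. By \eqref{eq:size}, the measures are supported in a fixed compact interval. So they converge weakly to a measure $m_w$.

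(4) By (1), Lemma~\ref{lem:curve} and \eqref{eq:size}, we have
\[
\frac{h^i(X_\fp,F^*C\otimes M_\fp)}{p^{e+1}}=\sum_{w\text{ relevant}}\int\varphi^i_{C_w}\Bigl(a+\frac{\deg N_\fp}{p}\Bigr)\,dm_{w,\fp}(a)+O(1/p).
\]
The functions $\varphi^i_{C_w}$ are continuous, so this converges to $\sum_w\int\varphi^i_{C_w}(a+t)\,dm_w(a)$.
\end{proof}

\subsection{The general case}
To compare a flag bundle with its split approximation, we represent $C$ by line bundles.

\begin{lemma}\label{lem:resolution}
Let $C$ and $i$ be as in Theorem~\ref{thm:coh}. There is a bounded complex $C^\bullet$, whose terms are sums of line bundles as ample as we please, such that
\[
h^i(X_\fp,F^*C\otimes M)=h^i(X_\fp,F^*C^\bullet\otimes M)
\]
for all large $p$ and all line bundles $M$ on $X_\fp$.
\end{lemma}

\begin{proof}
Resolve the derived dual of $C$ to the left by sums of very negative powers of an ample line bundle. Cut the resolution off in degree $-k$. For large $k$ the kernel $K$ at this place is locally free. Dualizing gives an exact triangle $K^\vee[-k-1]\to C\to C^\bullet$, where $C^\bullet$ has the required form. After applying $F^*$ and twisting by $M$, the first term has no cohomology in degrees at most $k$. So it suffices to take $k>i$.
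\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coh}]
We replace $C$ by the complex $C^\bullet$ of Lemma~\ref{lem:resolution}. We may assume that for each summand $L_\mu\otimes f^*N$ of $C^\bullet$, the point $\mu+x$ lies in the ample cone of $G/P$. Then $p\mu+\lambda_\fp$ is dominant for large $p$. Hence
\[
h_\fp:=h^i(X_\fp,F^*C^\bullet\otimes M_\fp)=h^i(Y_\fp,V^\bullet),\qquad\text{where }V^\bullet=f_*(F^*C^\bullet\otimes M_\fp).
\]
The terms of $V^\bullet$ are sums of bundles $V_{p\mu+\lambda_\fp}(\cP)\otimes N^p\otimes N_\fp$. Their total rank is at most $c_1p^e$. Here and below, the constants $c_1,c_2,c_3$ depend only on $G$, $C^\bullet$ and $x$.

Let $\varepsilon>0$, and choose $\pi$, $n$, $\Delta$ and $\cT$ as in Proposition~\ref{prop:split}. There is an effective divisor $D$ on $Y$ with $\Oh(-D)^n\subset\pi_*\Oh_{Y'}\subset\Oh(D)^n$. So Lemma~\ref{lem:lattice} and the projection formula give
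\begin{equation}\label{eq:cover}
h^i(Y'_\fp,\pi^*V^\bullet)=nh_\fp+O(p^e).
\end{equation}

We now transport $C^\bullet$ to the split flag bundle $f'\colon X'=\cT\times^TG/P\to Y'$, which agrees with $X\times_YY'$ over $Y'\setminus\Delta$. A nonzero entry of a differential of $C^\bullet$ is a section of $V_{\mu'-\mu}(\cP)\otimes N'\otimes N^{-1}$, where $\mu'-\mu$ is dominant. Let $c_2$ be an integer that bounds all the numbers $c_G|\mu'-\mu|$ occurring in this way. By \eqref{eq:sandwich}, the entries have poles of order at most $c_2\Delta$ on $X'$.

Replace each summand $L_\mu\otimes f^*N$ of $C^a$ by the line bundle
\[
L_\mu\otimes f'^*\bigl(\pi^*N\otimes\Oh(ac_2\Delta)\bigr)
\]
on $X'$. Then the differentials extend over $\Delta$, and we obtain a complex $C'^\bullet$ on $X'$. It is defined in characteristic zero. Put $M'_\fp=L_{\lambda_\fp}\otimes f'^*\pi^*N_\fp$, a sequence of slope $(x,nt)$, and put
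\[
V'^\bullet=f'_*(F^*C'^\bullet\otimes M'_\fp),\qquad h'_\fp=h^i(Y'_\fp,V'^\bullet)=h^i(X'_\fp,F^*C'^\bullet\otimes M'_\fp).
\]
The complexes $\pi^*V^\bullet$ and $V'^\bullet$ agree outside $\Delta$. We apply \eqref{eq:sandwich} in characteristic $p$ to the weights $p\mu+\lambda_\fp$, and take the twists by $pac_2\Delta$ into account. This gives an integer $c_3$ with
\[
V'^a(-c_3p\Delta)\subset\pi^*V^a\subset V'^a(c_3p\Delta)\qquad\text{for all }a.
\]
By Lemma~\ref{lem:lattice} and \eqref{eq:cover},
\[
\Bigl|\frac{h_\fp}{p^{e+1}}-\frac{h'_\fp}{np^{e+1}}\Bigr|\leq3c_1c_3\frac{\deg\Delta}{n}+O(1/p)\leq3c_1c_3\,\varepsilon+O(1/p).
\]
The sequence $h'_\fp/p^{e+1}$ converges by Proposition~\ref{prop:torus}. So $h_\fp/p^{e+1}$ is bounded, and its upper and lower limits differ by at most $6c_1c_3\varepsilon$. Since $c_1$ and $c_3$ do not depend on $\varepsilon$, the theorem follows.
\end{proof}

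\section{Hilbert--Kunz multiplicities}\label{sec:hk}

Let $R$, $I$ and $\phi\colon X\to\Proj R$ be as in Theorem~\ref{thm:hk}. Put $d=\dim R=e+2$, and let $\delta$ be the degree of $\phi$. Recall that
\[
\eHK(I_\fp,R_\fp)=\lim_{q=p^k\to\infty}\frac{\ell(R_\fp/I_\fp^{[q]})}{q^d}.
\]

We begin with some choices. Put $H=\phi^*\Oh(1)$ and $\mathbb{L}=\Spec_X\bigoplus_{k\geq0}H^k$. The morphism $\mathbb{L}\to\Spec R$ is proper and generically finite of degree $\delta$, and the preimage of the vertex is the zero section. Choose a map $R^\delta\to R\Gamma(\mathbb{L},\Oh)$ that is generically an isomorphism, and let $Q$ be its cone. Choose also a Noether normalization $S\subset R$ and elements of $R$ that form a basis of the extension of fraction fields. Let $c\in R$ be a nonzero multiple of their discriminant that annihilates the cohomology of $Q$.

The ideal $I$ vanishes only at the vertex. So $d-1$ general linear combinations $f_1,\dots,f_{d-1}$ of its generators satisfy
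\begin{equation}\label{eq:param}
\dim_{\Qbar}R/(c,f_1,\dots,f_{d-1})<\infty.
\end{equation}
We extend them to a system of generators $f_1,\dots,f_r$ of $I$.

\begin{lemma}\label{lem:first}
We have $\eHK(I_\fp,R_\fp)=\ell(R_\fp/I_\fp^{[p]})/p^d+O(1/p)$.
\end{lemma}

\begin{proof}
We omit the subscript $\fp$. For large $p$, the ring $R$ is a domain, finite and generically \'etale over $S$, and $c\neq0$. The subring $R'=R[S^{1/q}]\cong R\otimes_SS^{1/q}$ of $R^{1/q}$ is a free $R$-module of rank $q^d$. As $c$ is a multiple of the discriminant, we have $cR^{1/q}\subset R'$ for all $q$; see \cite[Lemmas 6.4 and 6.5]{HH}.

So there are maps $R'\to R^{1/q}$ and $R^{1/q}\to R'$ whose cokernels are killed by $c$. Tensoring them with $R/I^{[p]}$ gives
\[
\bigl|\ell(R/I^{[pq]})-q^d\ell(R/I^{[p]})\bigr|\leq\max\bigl\{\ell(R/(c^q,I^{[pq]})),\ q^d\ell(R/(c,I^{[p]}))\bigr\}.
\]
Both terms on the right are at most $q^dp^{d-1}\dim R/(c,f_1,\dots,f_{d-1})$. The last factor is bounded, by \eqref{eq:param}. Divide by $(pq)^d$ and let $q$ tend to infinity.
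\end{proof}

Let $\Kos(f)$ be the Koszul complex of $f_1,\dots,f_r$ on $\mathbb{L}$, placed in degrees $-r,\dots,0$. Its cohomology is supported on the zero section. Hence its direct image $C$ on $X$ has bounded coherent cohomology.

\begin{lemma}\label{lem:sum}
We have $\displaystyle\delta\,\ell(R_\fp/I_\fp^{[p]})=\sum_{j=0}^{p-1}h^0(X_\fp,F^*C\otimes H^j)+O(p^{d-1})$.
\end{lemma}

\begin{proof}
We compute $h^0(\mathbb{L}_\fp,\Kos(f^p))$ in two ways, where $f^p=(f_1^p,\dots,f_r^p)$.

The homogeneous components of $f_k^p$ have degrees divisible by $p$. So the direct image of $\Kos(f^p)$ on $X_\fp$ splits according to the residue $j$ of the degree modulo $p$, and the $j$-th summand is $F^*C\otimes H^j$. Thus $h^0(\mathbb{L}_\fp,\Kos(f^p))$ is the sum in the lemma.

On the other hand, $R\Gamma(\mathbb{L}_\fp,\Kos(f^p))=\Kos(f^p;R_\fp)\otimes R\Gamma(\mathbb{L}_\fp,\Oh)$. So $h^0$ differs from $\delta\,\ell(R_\fp/I_\fp^{[p]})$ by at most the total dimension of the cohomology of $\Kos(f^p;R_\fp)\otimes Q$. The Koszul complex of $f_k^p$ is an iterated extension of $p$ copies of that of $f_k$. Each additional element at most doubles the total dimension. Therefore this dimension is at most
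\[
2^{r-d+1}\,p^{d-1}\dim H^*\bigl(\Kos(f_1,\dots,f_{d-1};R_\fp)\otimes Q\bigr).
\]
By \eqref{eq:param}, the last factor is finite in characteristic zero, and it has the same value for large $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hk}]
Write $H=L_\omega\otimes f^*N$. This line bundle is nef and big, so $L_\omega$ is ample on $G/P$. Hence $t\omega$ is generic for all but finitely many $t\in[0,1]$. By Theorem~\ref{thm:coh}, the step functions
\[
\psi_\fp(t)=p^{-(e+1)}\,h^0\bigl(X_\fp,F^*C\otimes H^{\lfloor pt\rfloor}\bigr)
\]
converge almost everywhere on $[0,1]$ to $\Psi^0_C(t\omega,t\deg N)$.

We check that they are uniformly bounded. By Lemma~\ref{lem:resolution}, it suffices to bound the cohomology of $L^p\otimes H^j$ for a fixed ample line bundle $L$ and $0\leq j<p$. This bundle has no higher direct images on $Y_\fp$, so only $h^0$ and $h^1$ can be nonzero. It embeds into $A^{2p}$ for a fixed very ample line bundle $A$, so $h^0=O(p^{e+1})$. The same bound holds for its Euler characteristic, and hence for $h^1$.

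By Lemmas~\ref{lem:first} and~\ref{lem:sum}, we have $\delta\,\eHK(I_\fp,R_\fp)=\int_0^1\psi_\fp(t)\,dt+O(1/p)$. Dominated convergence now gives
\[
\lim_\fp\eHK(I_\fp,R_\fp)=\frac1\delta\int_0^1\Psi^0_C(t\omega,t\deg N)\,dt.\qedhere
\]
\end{proof}

\section{Syzygy bundles on projective curves}\label{sec:ex}

Flag bundles of syzygy bundles parametrize the linear spaces that meet a curve. They therefore dominate some classical singular varieties.

\begin{corollary}
Let $Y\subset\mathbb{P}^n$ be a smooth nondegenerate curve over $\Qbar$, with $n\geq2$. Let $R$ be the homogeneous coordinate ring of one of the following varieties.
\begin{enumerate}
\item The variety of linear subspaces of codimension $k$ that meet $Y$, in its Pl\"ucker embedding, where $2\leq k\leq n$. For $k=2$ this is the Chow hypersurface of $Y$.
\item The dual variety of $Y$.
\end{enumerate}
Then $\lim_\fp\eHK(I_\fp,R_\fp)$ exists for every $R_+$-primary ideal $I$.
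\end{corollary}

\begin{proof}
Let $V$ be the space of linear forms, and let $\Syz$ be the kernel of $V\otimes\Oh_Y\to\Oh_Y(1)$. The first variety is the image of the Grassmann bundle $\Gr(k,\Syz)$ in $\Gr(k,V)$. The second is the image of the bundle of lines in the subbundle of $\Syz$ formed by the linear forms vanishing to second order. Both morphisms are finite, since $Y$ is not contained in a hyperplane. Now apply Remark~\ref{rem:family} and Theorem~\ref{thm:hk}.
\end{proof}

Finally, let $Y$ be the Fermat quintic $x^5+y^5+z^5=0$, and consider the bundle $E=\Syz(x^2,y^2,z^2)(3)$ studied in \cite{Br1,HW}. It is semistable of degree zero, and it does not have strongly semistable reduction at any large prime $p\equiv2\pmod5$ \cite{Br1,La}. Theorems~\ref{thm:hk} and~\ref{thm:coh} apply to all flag bundles of all tensor constructions on $E$, with any polarization. So the limits there are the same along these primes as along all others.

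This example also shows that the divisor $\Delta$ in Proposition~\ref{prop:split} is necessary. If we could take $\Delta=0$, then $E$ would become a sum of two line bundles on a finite covering. Both would have degree zero, by semistability. Then $E$ would have strongly semistable reduction at all large primes, which it does not.

\end{document}
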